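\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hur}{\operatorname{Hur}}

\begin{document}
\title{Hurwitz numbers of flat orbifolds in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Tilings of surfaces with prescribed valences are branched covers of flat orbifolds. Their asymptotic number is known when the curvatures are fixed, through Masur--Veech volumes, and when almost all vertices are negatively curved, through character bounds. We treat a wide range between these cases. For covers of degree $n$ and genus $g$ with $b$ points of positive curvature, we prove a product formula for the connected Hurwitz number with relative error $O(n/g^2+b^2/g)$, uniformly in all ramification orders.

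This enumerates triangulations with any given valences at least six, and quadrangulations with any given valences at least four, as soon as $g/\sqrt n\to\infty$. We deduce that when the genus is proportional to the degree and no curvature is positive, the probability that a cover is connected tends to a fractional power of Euler's product. \end{abstract}

\maketitle

\section{Introduction}

Four flat orbifolds have the sphere as their underlying surface. The orders of their cone points are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, and $(2,3,6)$. A quadrangulation of a closed oriented surface is a branched cover of the third, and a triangulation is a branched cover of the fourth. The valences of the vertices are the ramification orders over one cone point. So counting tilings with given valences is a case of the problem of Hurwitz, and we study its asymptotics when the degree and the genus both grow.

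Fix positive integers $m_1,\dots,m_r$ with
$$\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)=2,$$
that is, one of the four lists padded with ones. Put $N=\max m_i$. A {\it passport} of degree $n$ is a tuple $\pi=(\pi^1,\dots,\pi^r)$ of partitions of $n$ for which the number $g$ defined by $2g-2=(r-2)n-\sum_i\#\pi^i$ is an integer. Here $\#$ counts parts. Let $\Hur(\pi)$ be the number of connected covers of the sphere with profiles $\pi^i$ over $r$ given points and no other branching, weighted by $1/|{\rm Aut}|$. Thus $n!\Hur(\pi)$ counts the transitive solutions of
\begin{equation}\label{product}\sigma_1\cdots\sigma_r=1\end{equation}
with $\sigma_i\in S_n$ of cycle type $\pi^i$. If a random product of such permutations were uniform in $A_n$, and every solution were transitive, then $\Hur(\pi)$ would be twice
$$M(\pi):=\frac{(n!)^{r-2}}{\z(\pi^1)\cdots\z(\pi^r)},$$
where $\z(\mu)$ is the order of the centralizer of a permutation of type $\mu$.

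Liebeck and Shalev \cite{lis} proved such a formula for hyperbolic orbifolds, when all but boundedly many cycles of each $\sigma_i$ have the same length; see also \cite{msp}. The character bounds of Larsen and Shalev \cite{las} allow longer cycles as well. Their refinement by Teyssier and Th\'evenin \cite{tt} controls the relevant character sum when no $\sigma_i$ has a cycle shorter than $m_i$ and, for some $i$, the $m_i$-cycles have vanishing density. Liang, Xu, and Yang \cite{lxy} evaluate the sum for three classes made of fixed points and very long cycles.

At the other extreme, one fixes the parts of each $\pi^i$ different from $m_i$ and lets $n\to\infty$. Then the genus is constant, the generating function is quasimodular by Eskin--Okounkov \cite{eo} and Engel \cite{e1,e2}, and its growth is measured by a Masur--Veech volume \cite{th,e1,kn}. In genus proportional to the size, Budzinski and Louf \cite{bl} count bipartite maps with given face degrees up to a factor $e^{o(n)}$, leaving the valences free. To our knowledge, no asymptotic formula was available even for triangulations with equally many vertices of valence six and seven and no others.

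Call a part of $\pi^i$ {\it short} if it is less than $m_i$. Short parts are the points of positive curvature on the cover. Our main result is:

\begin{theorem}\label{main} There is $c>0$, depending only on $r$, with the following property. If $\pi$ has degree $n$, genus $g\geq2$, and $b$ short parts, and if $n/g^2+b^2/g\leq c$, then
$$\Hur(\pi)=2M(\pi)\left(1+O\Big(\frac n{g^2}+\frac{b^2}g\Big)\right).$$
The implied constant depends only on $r$. \end{theorem}

A rooted map with $n/2$ edges is a connected three-point cover with a chosen sheet and $\pi^1=(2,\dots,2)$. So we obtain:

\begin{corollary}\label{maps} Consider rooted maps of genus $g$ with $n/2$ edges, $v_k$ vertices of valence $k$, and $f_k$ faces of degree $k$, where $\sum kv_k=\sum kf_k=n$ and Euler's formula holds. Let $(p,p')$ be $(6,3)$, $(4,4)$, or $(3,6)$. If $n=o(g^2)$ and $\sum_{k<p}v_k+\sum_{k<p'}f_k=o(\sqrt g)$, then the number of these maps is
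$$(2+o(1))\,\frac{n\,(n-1)!!}{\prod_k k^{v_k+f_k}\,v_k!\,f_k!}.$$ \end{corollary}

Although the heuristic predicts the right answer, both of its assumptions are false. Solutions of (\ref{product}) often contain flat tori as components, and the two errors cancel:

\begin{corollary}\label{eta} Take passports without short parts and with $n\to\infty$. Suppose that the parts of $\pi^i$ equal to $m_i$ sum to $(x_i+o(1))n$, and that $q:=\prod x_i^{N/m_i}<1$. Then the number of all solutions of (\ref{product}) is asymptotic to
$$2\,n!\,M(\pi)\prod_{k\geq1}(1-q^k)^{-1/N},$$
and the proportion of transitive solutions tends to $\prod_{k\geq1}(1-q^k)^{1/N}$. \end{corollary}

The condition $b=o(\sqrt g)$ cannot be weakened. Some bound on $n$ is also needed, but we do not expect $n=o(g^2)$ to be optimal, and our method does not go beyond it.

In Section \ref{marked}, we introduce marked covers and express their number as a sum over partitions. In Section \ref{hooks}, we bound the terms of this sum. Partitions without a very long row or column contribute exponentially little in $g$, up to a factor $e^{O(\sqrt n+b\log n)}$.

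In Section \ref{modular}, we bound the number of connected covers in every degree, with no loss of the form $e^{\sqrt n}$. Characters give this bound in small degree, and quasimodularity carries it to all degrees.

In Section \ref{row}, we remove the long row. The rest of the partition counts covers with extra marked cycles. Components of genus zero and one without such a cycle cancel exactly, and Section \ref{modular} controls what remains. In Section \ref{conn}, we finish the proofs and pose a question about larger degrees. The appendix contains two examples.

\section{Marked covers and characters}\label{marked}

Constants $C$, $c$ and implied constants depend only on $r$ unless a subscript says otherwise, and may change from line to line. We write $(n)_k=n(n-1)\cdots(n-k+1)$. We use freely that $n$ has at most $e^{3\sqrt n}$ partitions.

\subsection{Marks} We will need $r-2$ auxiliary branch points. Set $R=2r-2$ and $m_i=1$ for $r<i\leq R$. Then $\sum_{i\leq r}1/m_i=r-2$ and $\sum_{i\leq R}1/m_i=R-2$.

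\begin{definition} A {\it mark} is a label carrying a position $i\leq R$ and a length $k\geq1$. It is {\it long}, {\it flat}, or {\it short} according as $k>m_i$, $k=m_i$, or $k<m_i$. For a finite set $A$ of marks, let $A^i$ be the partition formed by the lengths in position $i$. Let $\ell(A)$ be the number of long marks and $b(A)$ the number of other marks. Put
$$D(A)=\sum_i|A^i|/m_i,\qquad E(A)=D(A)-\ell(A).$$ \end{definition}

Since $m_i\leq6$, a long mark has $k/m_i\geq7/6$. Hence
\begin{equation}\label{seven} E(A)\geq D(A)/7.\end{equation}

\begin{definition} An {\it $A$-marked cover} of degree $j$ is a tuple $\sigma_1,\dots,\sigma_R\in S_j$ with product $1$, together with a point in a $k$-cycle of $\sigma_i$ for each mark of position $i$ and length $k$. Different marks in position $i$ must select different cycles, and every unselected cycle of $\sigma_i$ must have length $m_i$. Let $j!\,Z_j(A)$ be the number of $A$-marked covers, and $j!\,F_j(A)$ the number of connected ones. \end{definition}

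By Riemann--Hurwitz, the genus of a connected $A$-marked cover satisfies
\begin{equation}\label{rh} 2g-2=D(A)-\#A=E(A)-b(A).\end{equation}

\subsection{The Frobenius formula} We use the notation of \cite{mac} for symmetric functions. Thus $p_k^\perp=k\,\partial/\partial p_k$. Let $\ev_m$ be the specialization $p_k\mapsto\delta_{km}$, and let $H_\lambda=|\lambda|!/\dim\lambda$ be the product of the hook lengths. Define
$$\Phi_m(\mu;\lambda)=H_\lambda^{1/m}\ev_m(p_\mu^\perp s_\lambda),\qquad W_A(\lambda)=\prod_{i=1}^R\Phi_{m_i}(A^i;\lambda).$$
Note that $\Phi_1(\emptyset;\lambda)=1$. The Frobenius formula says that the cycle types of tuples with product $1$ have exponential generating function $\sum_\lambda H_\lambda^{R-2}\prod_is_\lambda(p^{(i)})$. Applying $p_k^\perp$ selects a point in a $k$-cycle, so
\begin{equation}\label{frob} Z_j(A)=\sum_{|\lambda|=j}W_A(\lambda).\end{equation}

Put $\gamma_m(y)=\ev_m(h_y)$. This equals $1/(m^ff!)$ if $y=mf$ for an integer $f\geq0$, and vanishes otherwise. When all positions in $A$ are at most $r$, set
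$$M_n(A)=(n!)^{r-2}\prod_{i\leq r}\gamma_{m_i}(n-|A^i|).$$
If $A$ has one mark for each part of each $\pi^i$ different from $m_i$, then
\begin{equation}\label{translate}\Hur(\pi)/M(\pi)=F_n(A)/M_n(A).\end{equation}

\begin{lemma}\label{M} Suppose $M_n(A)\neq0$. Then:
\begin{enumerate}
\item[(a)] $\prod_{i\leq r}(n)_{|A^i|}^{1/m_i}\leq(n+6)^rM_n(A)$.
\item[(b)] For $B\subset A$, $0<j<n$, and $v=j/n$,
$$M_j(B)M_{n-j}(A\setminus B)\leq(n+1)^{r-2}v^{D(B)}(1-v)^{D(A\setminus B)}M_n(A).$$
\end{enumerate}\end{lemma}

\begin{proof} For $y=mf$ we have $(m^ff!)^m\leq(y+m-1)!\leq y!\,(y+m)^m$, which gives (a). If the left side of (b) is non-zero, its ratio to $M_n(A)$ is $\binom nj^{2-r}\prod\binom{f_i}{u_i}$, where $f_i=(n-|A^i|)/m_i$ and $u_i=(j-|B^i|)/m_i$. Now use $\binom fu v^u(1-v)^{f-u}\leq1$ and $\binom njv^j(1-v)^{n-j}\geq1/(n+1)$. \end{proof}

Finally, let $h_k^*(\nu)=H_\nu\ev_1(h_k^\perp s_\nu)$. Expanding $h_k$ in power sums, or applying the Pieri rule, gives
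\begin{equation}\label{pieri} h_k^*(\nu)=\sum_{|\rho|=k}\frac{\Phi_1(\rho;\nu)}{\z(\rho)}=\sum_\kappa\frac{H_\nu}{H_\kappa},\end{equation}
where $\nu/\kappa$ runs over horizontal strips of size $k$. Okounkov and Olshanski \cite[Theorems 8.1 and 12.1]{oo} proved the identity of rational functions
\begin{equation}\label{oo}\sum_{k=0}^{\nu_1}\frac{h_k^*(\nu)}{(u)_k}=\prod_{i\geq1}\frac{u+i}{u+i-\nu_i}.\end{equation}

\section{Rim hooks and antichains}\label{hooks}

In this section $1\leq m\leq6$, and $\mu$ is a partition with exactly $b$ parts of size at most $m$. Let $T(\theta)$ be the number of ways to dismantle a skew shape $\theta$ by successively removing rim hooks of sizes $\mu_1,\mu_2,\dots$. The inequality of Fomin and Lulov \cite{fl} states that $|\ev_m(s_\kappa)|\leq H_\kappa^{-1/m}$ for every partition $\kappa$. With the Murnaghan--Nakayama rule, it gives
\begin{equation}\label{mn}|\Phi_m(\mu;\lambda)|\leq\sum_{|\lambda/\kappa|=|\mu|}T(\lambda/\kappa)\,(H_\lambda/H_\kappa)^{1/m}.\end{equation}
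Since $\dim\lambda\geq\dim\kappa\cdot\dim(\lambda/\kappa)$, we also have
\begin{equation}\label{skew} H_\lambda/H_\kappa\leq|\lambda|^{|\lambda/\kappa|}/\dim(\lambda/\kappa).\end{equation}

\subsection{Weights on boxes} We estimate $T$ one rim hook at a time, as in \cite{las}. Let $\omega$ be a positive function on the boxes of $\theta=\lambda/\kappa$. Suppose that for every partition between $\kappa$ and $\lambda$,
$$\sum_\xi\max_\xi\omega^{k/m}\leq\beta_k,$$
where $\xi$ runs over its $k$-rim hooks contained in $\theta$. Then by induction
\begin{equation}\label{count} T(\theta)\prod_\theta\omega^{1/m}\leq\prod_i\beta_{\mu_i}.\end{equation}

Order boxes componentwise. A box in a $k$-rim hook has at most $k$ boxes weakly southeast of it, and boxes with the same number of these form an antichain. So the $k$-rim hooks of a partition are covered by $k$ antichains. Each box lies in at most $k$ of these rim hooks. Each row is the top row of at most one, and each column is the leftmost column of at most one.

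Our weights come from a greedy coloring, a device familiar from the entropy of posets \cite{cf}.

\begin{lemma}\label{greedy} On every skew shape $\theta$ there is a function $0<y\leq1$ such that $1/\dim\theta\leq\prod_\theta(ey)$, and such that for $p>1$ the sum of $y^p$ over any antichain is at most $\zeta(p)$. \end{lemma}

\begin{proof} Repeatedly remove an antichain of largest size, obtaining $\theta=Q_1\sqcup Q_2\sqcup\cdots$. Put $y=1/|Q_i|$ on $Q_i$. For any partition of a poset into antichains $Q_i$, the number of linear extensions is at least $\prod|Q_i|!$, by \cite{bp}. This gives the first claim. List the elements of an antichain in reverse order of removal. When the $k$th was removed, an antichain of size $k$ was available, so its weight is at most $1/k$. \end{proof}

\begin{proposition}\label{crude} For $|\lambda|=j\geq1$, we have $|\Phi_m(\mu;\lambda)|\leq e^{3\sqrt j}j^{b/2}(Cj)^{|\mu|/m}$. \end{proposition}

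\begin{proof} Take $\omega=y$. For $k>m$ we may use $\beta_k=k^2\zeta(7/6)$. An antichain in $\lambda$ has at most $\sqrt{2j}$ boxes, so for $k\leq m$ we may use $\beta_k=k^2\sqrt{2j}$. Thus $T(\theta)\leq C^{|\mu|}j^{b/2}(\dim\theta)^{1/m}$. Combine this with (\ref{mn}) and (\ref{skew}). \end{proof}

\subsection{Exponential decay} The factor $C^{|\mu|}$ is too large for partitions with a few long rows. We remove it by weighting those rows separately.

\begin{proposition}\label{sharp} Let $\varepsilon>0$, $n\geq1$, and $\frac12\leq\alpha\leq1$. If $|\lambda|\leq n$ and $\lambda_1,\lambda_1'\leq\alpha n$, then
$$|\Phi_m(\mu;\lambda)|\leq e^{C_\varepsilon\sqrt n}\,(2n)^b\,(\alpha^{1/7}+\varepsilon)^{|\mu|/m}\,(n)_{|\mu|}^{1/m}.$$ \end{proposition}

\begin{proof} It suffices to bound one term of (\ref{mn}). Let $w$ be a large integer depending on $\varepsilon$. Cut $\lambda$ after row $w$ and after column $w$. The pieces are a corner with at most $w^2$ boxes, an inner partition $\nu$, and $2w$ {\it arms}, namely the remainders of the first $w$ rows and columns. Let the arms have lengths $a_1,\dots,a_{2w}$, and let $c_i$ boxes of the $i$th arm lie in $\theta=\lambda/\kappa$. Let $\nu_0$ be the inner partition of $\kappa$, and $\theta_0=\nu/\nu_0$.

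{\it The arms.} The hook lengths along an arm are $k+l_k$ for $1\leq k\leq a_i$, where $\sum l_k\leq n$. Since $1+l/k\leq\max(1,\sqrt n/k)(1+l/\sqrt n)$, their product is at most $e^{2\sqrt n}a_i!$. Also $H_\kappa\geq H_{\nu_0}\prod(a_i-c_i)!$. Hence
\begin{equation}\label{cut} H_\lambda/H_\kappa\leq e^{C_w\sqrt n}\,\frac{H_\nu}{H_{\nu_0}}\prod_{i\geq1}(a_i)_{c_i}.\end{equation}
Put $a_0=n-\sum_{i\geq1}a_i$ and $c_0=|\mu|-\sum_{i\geq1}c_i\leq a_0$. In the multinomial expansion of $(\sum_{i\geq0}a_i/n)^n$, the term with exponents $a_i$ is the largest, so it is at least $(n+1)^{-2w}$. In that of $(\sum_{i\geq0}a_i/n)^{n-|\mu|}$, the term with exponents $a_i-c_i$ is at most $1$. Divide the second by the first and use $(a_0)_{c_0}\geq(a_0/e)^{c_0}$. We get
\begin{equation}\label{arms}\prod_{i\geq1}(a_i)_{c_i}\leq(n+1)^{2w}\,(n)_{|\mu|}\,(e/n)^{c_0}\prod_{i\geq1}(a_i/n)^{c_i}.\end{equation}

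{\it The inner partition.} Its rows and columns have length at most $n/w$. Put $u=2n/w$. For any subpartition of $\nu$, the right side of (\ref{oo}) is at most $e^w$, and the terms on the left are non-negative. By (\ref{pieri}), removing a horizontal strip of size $k$ therefore divides the hook product by at most $e^wu^k$. By transposition the same holds for vertical strips. We can remove $\theta_0$ in at most $2\sqrt n$ strips, by taking its intersections with the row and the column of each diagonal hook of $\nu$, innermost first. So
$$H_\nu/H_{\nu_0}\leq e^{2w\sqrt n}(2n/w)^{|\theta_0|}.$$
On the other hand, (\ref{skew}) gives $H_\nu/H_{\nu_0}\leq\prod_{\theta_0}(eny)$, with $y$ as in Lemma \ref{greedy} for $\theta_0$. Take the geometric mean of these bounds with exponents $1/14$ and $13/14$. Together with (\ref{cut}) and (\ref{arms}), it yields
$$H_\lambda/H_\kappa\leq e^{C_w\sqrt n}(n)_{|\mu|}\prod_\theta\omega,\qquad
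\omega=\begin{cases}a_i/n&\text{on the $i$th arm,}\\ e^2w^{-1/14}y^{13/14}&\text{on }\theta_0,\\ w^{-3}&\text{on the corner.}\end{cases}$$
The choice on the corner only affects $C_w$. For large $w$ we have $\omega\leq1$.

{\it The count.} Let $k>m$ and $p=k/m\geq7/6$. Sort the $k$-rim hooks by the piece in which $\omega$ attains its maximum. If this is a horizontal arm, the maximum is at most $a_i/n$ for the top row $i$ of the rim hook, and similarly for vertical arms. Since $13p/14\geq13/12$, we obtain
\begin{align*}\sum_\xi\max_\xi\omega^p&\leq\sum_{i\geq1}(a_i/n)^p+k^2\zeta(\tfrac{13}{12})(e^2w^{-1/14})^p+kw^{2-3p}\\ &\leq\alpha^{p-1}+(Cw^{-1/14})^p.\end{align*}
Choose $w$ with $Cw^{-1/14}\leq\varepsilon$. As $p-1\geq p/7$, we may take $\beta_k=(\alpha^{1/7}+\varepsilon)^p$. For $k\leq m$ take $\beta_k=n\leq2n(\alpha^{1/7}+\varepsilon)^{k/m}$. Now apply (\ref{count}). \end{proof}

\section{Flat surfaces and quasimodular forms}\label{modular}

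Put $\iota(B)=1$ if every mark of $B$ has length divisible by the order $m_i$ of its position, and $\iota(B)=0$ otherwise. In particular $\iota(B)=0$ if $B$ has a short mark. This section proves:

\begin{theorem}\label{uniform} For every non-empty set $B$ of marks and every $t>0$,
$$\sum_jF_j(B)e^{-tj}\leq b(B)!\left(\frac{CD(B)}t\right)^{D(B)}\Big(1+\frac1t\Big)^{\iota(B)}.$$ \end{theorem}

The point is that $C$ depends on neither $B$ nor $t$. By (\ref{rh}), we may assume that $D(B)$ is a positive integer.

\subsection{Quasimodularity} Let $QM$ be the ring generated by the Eisenstein series $E_2$ and the holomorphic modular forms for $\Gamma(N)$. Its elements may have mixed weight, and it is closed under differentiation. We use the following result, part of which is due to \cite{eo} when $N=2$.

\begin{theorem}[Engel \cite{e1,e2}]\label{engel} If $B$ is non-empty and has no flat marks, then $\sum_jF_j(B)e^{2\pi ij\tau/N}$ lies in $QM$. \end{theorem}

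The series is a constant multiple of the generating function for connected covers with a fixed ramification profile in \cite[Section 4]{e1}. When $B=\emptyset$, connected covers with a chosen sheet correspond to finite-index sublattices of the translation lattice. So $F_j(\emptyset)=0$ unless $N\mid j$, and
\begin{equation}\label{tori} jF_j(\emptyset)=\sum_{k\mid(j/N)}k,\qquad\sum_jZ_j(\emptyset)q^{j/N}=\prod_{k\geq1}(1-q^k)^{-1/N}.\end{equation}
Adding a flat mark in position $i$ multiplies $F_j(B)$ by $j-|B^i|$. Hence Theorem \ref{engel} holds for every non-empty $B$.

\subsection{The order of growth} The next lemma is the lattice point form of the finiteness of Masur--Veech volumes; compare \cite{kn}. We include a proof by the method of Masur and Smillie \cite{ms}.

\begin{lemma}\label{growth} We have $\sum_{j\leq J}F_j(B)=O_B(J^{D(B)+\iota(B)})$. \end{lemma}

\begin{proof} In this proof, constants depend on $B$. Write the orbifold as $\C/\Pi$ for a wallpaper group $\Pi$. The count does not depend on where the branch points of order one are. So we may assume that the preimages of all $R$ branch points lie in a $\Pi$-stable lattice $\Lambda$.

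A connected marked cover $S$ inherits a flat metric with holonomy in $\langle e^{2\pi i/N}\rangle$. The marks give a set $\Sigma\subset S$ of points with cone angles $2\pi k/m_i$, and the metric is smooth elsewhere. Take a Delaunay triangulation with vertex set $\Sigma$, see \cite{ms,bs}. The open circumdisc of each triangle then maps by a local isometry into $S\setminus\Sigma$. By (\ref{rh}) there are $3D(B)$ edges and $2D(B)$ triangles.

Lift each triangle to $\C$. Orient each edge and measure it in one adjacent triangle, obtaining a vector in $\Lambda$. There are $O(1)$ choices for the combinatorial triangulation and for the rotations gluing the lifts; fix them. The edge vectors then determine the marked cover up to $O(1)$ choices. They satisfy one linear equation for each triangle. A linear relation among these equations amounts to a parallel vector field on $S\setminus\Sigma$. Such a field is unique up to scale, and vanishes if $\iota(B)=0$. So the edge vectors lie in a fixed space $V$ of dimension at most $D(B)+\iota(B)$.

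Let $\widetilde S$ be the holonomy cover, a translation surface to which the triangulation lifts. Let $a=O(J)$ be a common upper bound for its area. Call an edge {\it small} if its length is at most $10\sqrt a$, and fix the set of small edges. Each small edge has $O(J)$ possible vectors. We claim that once these are known, every other edge has $O(J)$ possible vectors. The lemma follows, by choosing edge coordinates on $V$ which begin with a maximal independent set of small edges.

We first make an observation. Develop a maximal cylinder of $\widetilde S$ without interior marked points onto a strip, and let $v$ be its circumference vector. Suppose the strip overlaps a compatibly developed circumdisc $U$ of diameter greater than $|v|$. The two chords of $U$ parallel to $v$ and of length $|v|$ cut $U$ into a band and two caps of diameter $|v|$. Marked points recur with period $v$ on the boundary lines of the strip, so these lines miss the open band. Hence either the strip meets $U$ only within one cap, or it contains the band. In the second case the vertices of the triangle lie in the caps, outside the open strip.

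Now take an edge of $\widetilde S$ which is not small, and the circumdisc of an adjacent triangle. The concentric disc of radius $\sqrt a$ does not embed. So it contains a closed geodesic, lying in a maximal cylinder with $|v|\leq2\sqrt a$ and height $L\leq a/|v|$. This disc misses the caps, so we are in the second case, and $L>3|v|$. The edge joins the two caps. Its components parallel and perpendicular to $v$ are at most $|v|$ and $L+2|v|\leq2a/|v|$. Given $v\in\Lambda\setminus\{0\}$, this leaves $O(J)$ lattice vectors.

It remains to determine $v$. The middle circle of the cylinder is at distance $L/2>|v|$ from the boundary. So every triangle meeting this circle also falls under the second case. Such a triangle has two sides crossing the strip and one side of length at most $|v|$. It extends at most $|v|$ beyond the strip, so the circle passes through it once. Following the circle around expresses $v$ as a sum of $O(1)$ small edges of $\widetilde S$. Thus the small edges leave $O(1)$ choices for $v$, proving the claim. \end{proof}

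\subsection{Extrapolation} Lemma \ref{growth} says nothing about the implied constant. The modular transformation law bounds it in terms of the covers of small degree.

\begin{lemma}\label{extra} Let $f(\tau)=\sum_{j\geq0}a_je^{2\pi ij\tau/N}\in QM$ have $a_j\geq0$, and put $G(t)=\sum a_je^{-tj}$. Suppose that $G(t)=O_f(t^{-d})$ as $t\to0$, for an integer $d\geq1$. Let $t_0=1/(20d)$. Then
$$G(t)\leq C^d(t_0/t)^d\,G(t_0)\qquad\text{for }0<t\leq t_0.$$ \end{lemma}

\begin{proof} Since $\Gamma(N)$ is normal, $f(-1/\tau)=P(\tau,\tau)$, where $P(X,\tau)$ is a polynomial in $X$ whose coefficients are holomorphic functions of $e^{2\pi i\tau/N}$ on the unit disc. For an integer $k$, put $\tau_k=\tau+Nk$. Positivity of the coefficients gives
\begin{equation}\label{nodes}|P(\tau_k,\tau)|=|f(-1/\tau_k)|\leq G\Big(\frac{2\pi\operatorname{Im}\tau}{N|\tau_k|^2}\Big).\end{equation}
Letting $k\to\infty$ shows that $\deg_XP\leq2d$.

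Let $\operatorname{Im}\tau=Nd$ and $|\operatorname{Re}\tau|\leq N/2$. For $|k|\leq d$ we have $|\tau_k|^2\leq\frac{13}4N^2d^2\leq117d^2$, so the right side of (\ref{nodes}) is at most $G(t_0)$. Lagrange interpolation at these $2d+1$ points gives
$$|P(X,\tau)|\leq G(t_0)\sum_{|k|\leq d}\frac{(|X|/N+2d)^{2d}}{(d+k)!\,(d-k)!}\leq K(X):=C^d\Big(1+\frac{|X|}d\Big)^{2d}G(t_0).$$
Let $P_\infty(X)=P(X,i\infty)$. By the maximum principle and the Schwarz lemma, $|P_\infty(X)|\leq K(X)$, and for $y\geq Nd$,
$$|P(X,iy)-P_\infty(X)|\leq2e^{-2\pi(y-Nd)/N}K(X).$$
At $X=iy$ the right side is at most $C^dG(t_0)$. Thus
$$\big|G(2\pi/(Ny))-P_\infty(iy)\big|\leq C^dG(t_0)\qquad(y\geq Nd).$$
The growth hypothesis now forces $\deg P_\infty\leq d$. Since $|P_\infty|\leq C^dG(t_0)$ on the circle $|X|=d$, we get $|P_\infty(iy)|\leq C^d(y/d)^dG(t_0)$. Finally, $t\leq t_0$ implies $2\pi/(Nt)\geq Nd$. \end{proof}

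\begin{proof}[Proof of Theorem \ref{uniform}] Drop $B$ from the notation for $D$, $b$, $\iota$. From (\ref{frob}), Proposition \ref{crude}, and $j^{b/2}\leq b!\,e^{\sqrt j}$, we have
\begin{equation}\label{Zcrude} F_j(B)\leq Z_j(B)\leq b!\,e^{C\sqrt j}(Cj)^D.\end{equation}
Put $d=D+\iota$ and $t_0=1/(20d)$. Splitting $e^{-tj}$ into three equal factors,
$$\sum_{j\geq1}e^{C\sqrt j}j^De^{-tj}\leq e^{C^2/t}\,(3D/t)^D\,(3/t).$$
For $t\geq t_0$ we have $1/t\leq40D$, and the theorem follows. For $t\leq t_0$ apply Lemma \ref{extra}, whose hypotheses hold by Theorem \ref{engel} and Lemma \ref{growth}. \end{proof}

\section{Removal of the first row}\label{row}

Let $A$ be a non-empty set of long and short marks in positions at most $r$. Call $(A,n)$ {\it admissible} if $M_n(A)\neq0$ and $D(A)-\#A$ is even. Otherwise there are no $A$-marked covers of degree $n$. In this section $(A,n)$ is admissible, and
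$$D=D(A),\qquad b=b(A),\qquad t=\frac Dn,\qquad\eta=\frac n{D^2}+\frac{b^2}D.$$
We assume that $\eta$ is sufficiently small. Since $D\leq(r-2)n$, we have $1/D=O(\eta)$.

\subsection{Holes} We expand around a long first row, as is done for hyperbolic groups in \cite{msp,mp}. Regard an $R$-tuple $\rho$ of partitions as a set of new marks, called {\it holes}, and put $\z(\rho)=\prod\z(\rho^i)$. For $A'\subset A$ define
$$M_x(A',\rho)=\prod_{i\leq r}\gamma_{m_i}\big(x+|\rho^i|-|(A')^i|\big)\prod_{i>r}(x-|\rho^i|)!.$$

\begin{lemma}\label{expand} For $x\geq|\nu|$ and $A'\subset A$,
$$W_{A'}((x,\nu))=\sum_{B\subset A'}\sum_\rho\frac{\pm1}{\z(\rho)}\,M_x(A'\setminus B,\rho)\,W_{B\sqcup\rho}(\nu).$$
Here $|\rho^i|\leq|\nu|$ for all $i$, and the sign depends only on $\rho$. \end{lemma}

\begin{proof} Let $\lambda=(x,\nu)$, so that $W_{A'}(\lambda)=H_\lambda^{r-2}\prod_{i\leq r}\ev_{m_i}(p_{(A')^i}^\perp s_\lambda)$. The hook lengths in the first row have product $x!\prod_i(x+i)/(x+i-\nu_i)$. By (\ref{pieri}) and (\ref{oo}),
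$$H_\lambda=H_\nu\sum_\mu\frac{(x-|\mu|)!}{\z(\mu)}\Phi_1(\mu;\nu).$$
Use this once for each auxiliary position. For the other positions, expanding the Jacobi--Trudi determinant along its first row gives
$$s_\lambda=\sum_k(-1)^kh_{x+k}\,e_k^\perp s_\nu=\sum_\mu\frac{(-1)^{\#\mu}}{\z(\mu)}h_{x+|\mu|}\,p_\mu^\perp s_\nu.$$
Each $p_k^\perp$ is a derivation with $p_k^\perp h_y=h_{y-k}$. The set $B$ records the marks which act on the second factor. \end{proof}

\begin{lemma}\label{ratio} If $j\leq n/4$, $B\subset A$, and $Z_j(B\sqcup\rho)\neq0$, then
$$M_{n-j}(A\setminus B,\rho)\leq2^r(2e/n)^{D(B\sqcup\rho)}e^{-tj}M_n(A).$$ \end{lemma}

\begin{proof} We compare the factors of $M_{n-j}(A\setminus B,\rho)$ and $M_n(A)$. For $i\leq r$, the number $u_i=(j-|B^i|-|\rho^i|)/m_i$ is a non-negative integer. The $i$th ratio is zero or equals
$$\prod_{0\leq a<u_i}(n-|A^i|-m_ia)\leq2e^{-u_i|A^i|/n}(n)_{m_iu_i}^{1/m_i},$$
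because $(n)_{mu}\geq\prod_{a=1}^u(n-ma)^m$. Moreover $(n)_{mu}\leq(n)_j(2/n)^{j-mu}$ when $mu\leq j$. For $i>r$ the ratio is $1/(n)_{j+|\rho^i|}\leq(2/n)^{|\rho^i|}/(n)_j$. In the product, the powers of $(n)_j$ cancel. Finally $\sum u_i|A^i|/n\geq tj-D(B\sqcup\rho)$, since $|A^i|\leq n$. \end{proof}

\subsection{Covers with holes} Let $j!\,Y_j(B,\rho)$ be the number of $(B\sqcup\rho)$-marked covers of degree $j$ in which every component of genus at most one carries a hole. Write $Y_j(B)=Y_j(B,\emptyset)$.

\begin{proposition}\label{error} There is $0<\delta\leq1/4$, depending only on $r$, such that
$$\mathcal E:=\sum_{1\leq j\leq\delta n}\sum_{B\subset A}\sum_\rho\frac1{\z(\rho)}(2e/n)^{D(B\sqcup\rho)}e^{-tj}\,Y_j(B,\rho)=O(\eta).$$ \end{proposition}

\begin{proof} Dividing by $\z(\rho)$ turns the holes into an unlabelled set of cycles, and the remaining weight is multiplicative over components. Let $\mathcal F$ be the same sum restricted to connected covers. Dropping the condition that different components use disjoint subsets of $A$ gives $\mathcal E\leq e^{\mathcal F}-1$. So it suffices to bound $\mathcal F$.

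Fix $(B,\rho)$ contributing to $\mathcal F$. Then $B\sqcup\rho$ is non-empty, as unmarked connected covers are tori. Put
$$d=D(B\sqcup\rho),\qquad l=\ell(B),\qquad s=b(B),\qquad h=d-l.$$
By (\ref{seven}), $h\geq d/7>0$. By (\ref{rh}), $h=2g'-2+s+\#\rho$, where $g'$ is the genus. Thus $h$ is a positive integer. Since $g'\geq2$ or $\#\rho\geq1$, we also have $s\leq h+1$.

Let $v=\min(d/D,\delta)$ and $t'=d/(vn)\geq t$. For $j\leq\delta n$ we have $e^{-tj}\leq e^de^{-t'j}$. Holes which are not long have at most $6R$ types, and $b(B\sqcup\rho)\leq6d$, so $b(B\sqcup\rho)!\leq C^ds!\,\z(\rho)$. By Theorem \ref{uniform} at $t'$, the pair $(B,\rho)$ contributes at most
$$s!\,(Cv)^d(1+1/t)^\iota,$$
where $\iota=0$ if $s>0$.

For given $d,l,s$ there are at most $C^d$ choices of $\rho$ and $D^lb^s/(l!\,s!)$ choices of $B$. Also $(vD)^l/l!\leq e^d$. Summing over $h\leq d\leq7h$, and writing $v_h=\min(7h/D,\delta)$, we find
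$$\mathcal F\leq\sum_{h\geq1}(C_0v_h)^h\bigg(1+\frac1t+\sum_{s=1}^{\min(b,h+1)}b^s\bigg),$$
with $C_0\geq1$ independent of $\delta$. Fix $\delta=1/(6C_0)$. We may assume $7C_0b^2/D\leq1/6$. For $0\leq k\leq\min(b,h-1)$ we have $h^k\leq e^hk!\leq e^hb^k$, and therefore
$$(C_0v_h)^hb^k\leq\frac{7C_0h}D\Big(\frac{7C_0hb}D\Big)^k6^{k+1-h}\leq\frac{42C_0h}D\Big(\frac e6\Big)^h.$$
Apply this with $k=0$ and with $k=\max(s-2,0)$. We conclude that $\mathcal F=O((1+1/t+b^2)/D)=O(\eta)$. \end{proof}

\subsection{Cancellation of spheres and tori}

\begin{proposition}\label{nolow} We have $Y_n(A)=2M_n(A)(1+O(\eta))$. \end{proposition}

\begin{proof} Let $j!\,S_j(B)$ count $B$-marked covers all of whose components have genus at most one, with a factor $-1$ for each component. Inclusion-exclusion over the components of genus at most one without holes, followed by (\ref{frob}), gives
\begin{equation}\label{sieve} Y_j(B,\rho)=\sum_{B'\subset B}\sum_{|\lambda|\leq j}S_{j-|\lambda|}(B')\,W_{(B\setminus B')\sqcup\rho}(\lambda).\end{equation}
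Apply this to $Y_n(A)$, and divide the partitions into three disjoint classes.

{\it A long row.} If $\lambda_1\geq(1-\delta)n$, then $\lambda=(n-j,\nu)$, where $j\leq\delta n$ and $\nu$ is an arbitrary partition with $|\nu|\leq j$. Insert Lemma \ref{expand} and sum over $\nu$ and $B'$, using (\ref{sieve}) again. These partitions contribute exactly
$$\sum_{0\leq j\leq\delta n}\sum_{B\subset A}\sum_\rho\frac{\pm1}{\z(\rho)}M_{n-j}(A\setminus B,\rho)\,Y_j(B,\rho).$$
The term $j=0$ is $M_n(A)$. By Lemma \ref{ratio}, the others sum in absolute value to at most $2^r\mathcal EM_n(A)$.

{\it A long column.} Transposing $\lambda$ multiplies $W_{A'}(\lambda)$ by the product of the signs of the cycle types, which is $(-1)^{D(A')-\#A'}$. In a non-zero term, $D(B')-\#B'$ is even by (\ref{rh}), so this sign is $+1$ for $A'=A\setminus B'$. Hence the partitions with $\lambda_1'\geq(1-\delta)n$ contribute the same amount as the first class.

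{\it Neither.} If $S_j(B')\neq0$, then (\ref{rh}) gives $E(B')\leq b(B')\leq b$. So $D(B')$ and $\#B'$ are at most $7b$. There are at most $(rn+1)^{7b}$ such sets, and (\ref{Zcrude}) gives $|S_j(B')|\leq b!\,e^{C\sqrt n}(Cn)^{7b}$. Apply Proposition \ref{sharp} with $\alpha=1-\delta$ and with $\varepsilon$ so small that $\alpha^{1/7}+\varepsilon<1$. By Lemma \ref{M}(a), the remaining terms sum in absolute value to at most
$$M_n(A)\exp\big(-cD+O(\sqrt n+b\log n)\big).$$
Here $\sqrt n\leq\sqrt\eta\,D$ and $b\log n\leq2\sqrt D\log D$. For small $\eta$ the exponential is at most $e^{-cD/2}=O(\eta)$. \end{proof}

\section{Connected and disconnected covers}\label{conn}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}] Let $A$ be as in (\ref{translate}), and keep the notation of Section \ref{row}. The pair $(A,n)$ is admissible, and $D\geq2g-2\geq g$. So $\eta\leq n/g^2+b^2/g$. By Proposition \ref{nolow}, it suffices to prove $Y_n(A)-F_n(A)=O(\eta)M_n(A)$.

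A disconnected cover has a component whose marks satisfy $D(B)\leq D/2$. For such $B$, Proposition \ref{nolow} applies to $(A\setminus B,n-j)$ whenever this pair is admissible, with a parameter at most $4\eta$. Therefore
$$0\leq Y_n(A)-F_n(A)\leq3\sum_{D(B)\leq D/2}\ \sum_{0<j<n}Y_j(B)\,M_{n-j}(A\setminus B).$$
By Lemma \ref{ratio}, the terms with $j\leq\delta n$ contribute $O(\mathcal E)M_n(A)$.

Let $v=j/n>\delta$. Proposition \ref{sharp} in degree $j$ with $\alpha=1$, and Lemma \ref{M}(a), give
\begin{equation}\label{Zsharp} Y_j(B)\leq Z_j(B)\leq e^{\varepsilon D(B)+C_\varepsilon\sqrt n}(2n)^bM_j(B).\end{equation}
Since $E(A\setminus B)\geq D/14$, we also have
$$\sum_{D(B)\leq D/2}v^{D(B)}(1-v)^{D(A\setminus B)}\leq e^{-\delta D/14}\sum_{B\subset A}v^{\ell(B)}(1-v)^{\ell(A\setminus B)}=2^be^{-\delta D/14}.$$
Take $\varepsilon=\delta/28$ and apply Lemma \ref{M}(b). The terms with $j>\delta n$ contribute at most $M_n(A)\exp(-\delta D/28+O(\sqrt n+b\log n))$, which is $O(\eta)M_n(A)$. \end{proof}

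\begin{proof}[Proof of Corollary \ref{eta}] Here $t=D/n$ tends to $\sum(1-x_i)/m_i>0$, so $g$ has order $n$. By (\ref{seven}) and (\ref{rh}), the components of genus at most one are exactly the unmarked ones. Proposition \ref{nolow} gives
$$Z_n(A)=\sum_{j<n}Z_j(\emptyset)Y_{n-j}(A)=(2+O(1/(t^2n)))\sum_{j<n}Z_j(\emptyset)M_{n-j}(A).$$
For fixed $j$ divisible by $N$, the ratio $M_{n-j}(A)/M_n(A)$ tends to $q^{j/N}$. For such $j\leq n/4$ it is at most $2^re^{-tj}$, by Lemma \ref{ratio}. By (\ref{Zsharp}) and Lemma \ref{M}(b), the terms with $j>n/4$ sum to at most $e^{C\sqrt n}(3/4)^DM_n(A)$. Dominated convergence and (\ref{tori}) give the first claim. Theorem \ref{main} then gives the second. \end{proof}

\subsection{A question on larger degrees} Theorem \ref{main} cannot hold with an error $o(1)$ uniformly in $n$. Fix a list of non-flat valences for a triangulation, all divisible by six. The sum of $M(\pi)$ over degrees up to $n$ has order $n^D$. But the triangulations with trivial holonomy are lattice points in a stratum of abelian differentials of dimension $D+1$, so their number has order $n^{D+1}$.

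\begin{question} Let $b=o(\sqrt g)$ and $g\to\infty$. Is $\Hur(\pi)\sim2M(\pi)$ whenever $\log n=o(g)$? Does this hold for all $n$ if some part of some $\pi^i$ is not divisible by $m_i$? \end{question}

For the orders $(2,2,2,2)$, the second statement would be a finite-degree counterpart of the conjecture in \cite{adgzz} on volumes of strata of quadratic differentials.

\appendix
\section{Two examples}

The number of rooted triangulations of genus $g$ with one vertex is $2(6g-3)!/(12^gg!\,(3g-2)!)$, by \cite{wl}. For $g=2,3,4$ this equals $105$, $50050$, and $56581525$. With $n=12g-6$, the main term of Corollary \ref{maps} is approximately $131.3$, $57778$, and $6.290\cdot10^7$. The ratios are $0.80$, $0.87$, and $0.90$.

Our second example, a simple case of \cite{lxy}, shows that the condition on $b$ is sharp. Take the orders $(3,3,3)$, an odd degree $n>2k$, and
$$\pi^1=\pi^2=(n-k,1^k),\qquad\pi^3=(n).$$
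Every cover is connected, and only the hooks $(n-a,1^a)$ contribute to the Frobenius formula. Their characters at $\pi^1$ are the coefficients of $(1+z)^{k-1}(1-(-z)^{n-k})$. Thus
$$\frac{\Hur(\pi)}{2M(\pi)}=\sum_{a=0}^{k-1}(-1)^a\binom{k-1}a^2\binom{n-1}a^{-1}.$$
If $k\sim x\sqrt n$ with $x>0$, the sum tends to $e^{-x^2}$, while $b=2k$ has order $\sqrt g$.

\end{document}
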